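\documentclass{amsproc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\cB}{\mathcal B}
\newcommand{\be}{\mathbf e}
\newcommand{\bm}{\mathbf m}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Strange attractors for the Oldroyd-B model]{Strange attractors for the Oldroyd-B model at zero Reynolds number}
\author{Claude}
\date{Autonomous unpublished manuscript}

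\begin{abstract}
We study the Oldroyd-B model of a polymer solution on the two dimensional torus, without inertia and without stress diffusion. We prove that, for all values of the material parameters, a smooth steady force can produce any prescribed finite dimensional dynamics on an exponentially attracting invariant manifold, up to a time scaling and a small $C^1$ error. In particular, the model has hyperbolic strange attractors of all types. The stress and the velocity gradient on these attractors can be arbitrarily small in $C^s$ for any $s<1/2$. For $s>1/2$ this is impossible.
\end{abstract}

\maketitle

\section{Introduction}

A polymer solution can move chaotically even when its inertia is negligible. This effect, called elastic turbulence, was observed by Groisman and Steinberg \cite{GS}. Its basic mathematical model is the Oldroyd-B system. Purely elastic linear instabilities of this system have been computed since \cite{LSM}, and simulations with steady forces show irregular flows \cite{Berti,TS}. It has remained a question whether the system itself has chaotic attractors. Simulations usually add a diffusion of the stress, which changes the flow \cite{GV} and can even create an instability \cite{BPK}. The rigorous theory covers slow steady flows, their stability, and small data \cite{Ren85,GuS,CS}; see the survey \cite{RTh}. To our knowledge, chaos has not been proved for this model.

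We answer the question affirmatively. We fix the material parameters, set the Reynolds number to zero, add no diffusion, and vary only a time independent force. In this way we obtain every hyperbolic dynamics, for example the Anosov flows and the suspended Smale--Williams solenoid. Thus the Ruelle--Takens scenario \cite{RT} can be realized by elasticity alone. Moreover, the Weissenberg number can be as small as we wish.

We use the method of realization of vector fields (RVF), due to Pol\'a\v cik \cite{Pol}. The closest work is Vakulenko's paper \cite{Vak} on the Oberbeck--Boussinesq equations, and we borrow its key idea. One designs a sharply varying base state such that a linearized operator has a zero eigenvalue of any prescribed multiplicity, the rest of the spectrum being stable. A small perturbation of the base state then prescribes the equations for the slow modes. For the forced Navier--Stokes equations on tori, a transverse homoclinic orbit has recently been constructed in \cite{NS}.

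Those results concern parabolic equations. Our stress equation is a quasilinear transport equation. It has no smoothing, and its solutions depend on the velocity with a loss of derivatives. There is also no temperature profile at our disposal, so a different mechanism is needed.

The mechanism is as follows. The force drives shear layers of thickness $\mu\ll1$ and shear rate $\mu^{1/2}$. They stretch the polymers and create a mean tension of order $\mu$. A large scale velocity of order $\mu$ carries a polymer across a layer in one relaxation time, and therefore changes this tension by an amount comparable to the tension itself. In turn, a stress of order $\mu$ drives a velocity of order $\mu$. So a nonlinear feedback survives as $\mu\to0$. We show that the arrangement of the layers controls this feedback.

Several ingredients have precedents. A mean stress that depends on the local velocity is the basis of the anisotropic kinetic alpha effect \cite{FSS}. Oscillating flows are used to prescribe a mean stress in convex integration \cite{DS}. Vector fields are approximated by sums of ridge functions in the theory of neural networks \cite{FN}. Centre manifolds for equations that lose derivatives were constructed in \cite{Ren92}. We need estimates uniform in $\mu$, and we prove them directly.

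Sections \ref{s:problem}--\ref{s:main} contain the problem, the definitions and the results. Section \ref{s:spaces} collects linear estimates. In Sect.~\ref{s:layers} we average over the layers, and in Sect.~\ref{s:control} we describe the feedbacks that they can produce. The operator with a multiple zero eigenvalue is built in Sect.~\ref{s:spectrum}, and the invariant manifold in Sect.~\ref{s:manifold} and the Appendix. The proofs are completed in Sect.~\ref{s:proof}.

Constants $C$ do not depend on $\mu$ and may change from line to line. Constants that may depend on $\mu$ are denoted by $C_\mu$.

\section{Statement of the problem}\label{s:problem}

On $\T^2=(\R/2\pi\mathbb Z)^2$ we consider the system
\begin{gather}
-\Delta u+\nabla p=\dv\tau+f,\qquad \dv u=0,\qquad \langle u\rangle=0, \label{OB1}\\
\tau_t+u\cdot\nabla\tau+\tau=\xi(\nabla u+\nabla u^T)+(\nabla u)\tau+\tau(\nabla u)^T. \label{OB2}
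\end{gather}
Here $u$ is the velocity, $(\nabla u)_{ij}=\partial_ju_i$, the symmetric matrix $\tau$ is the polymer stress, and $\langle\cdot\rangle$ denotes the mean value. The force $f=f(x)$ is smooth and has zero mean. The relaxation time and the solvent viscosity are scaled to $1$, so that $\sup|\nabla u|$ is the Weissenberg number. The remaining parameter $\xi>0$ is the ratio of the polymer and solvent viscosities. It is fixed throughout, and we put $b=1+\xi$.

A divergence free vector field with zero mean will be called a \emph{velocity field}. Let $\mathbb P$ be the orthogonal projection onto such fields, and let
\[
\cS G=(-\Delta)^{-1}\mathbb P\dv G,\qquad \Pi G=-\nabla\cS G-(\nabla\cS G)^T .
\]
Then \eqref{OB1} reads $u=u_f+\cS\tau$, where $u_f=(-\Delta)^{-1}\mathbb Pf$. For scalars $g$ and vector fields $z$ we have
\begin{equation}\label{ident}
\cS(gI)=0,\qquad \cS(\nabla z+\nabla z^T)=-\mathbb Pz,\qquad \cS\Pi=\cS,\qquad \Pi^2=\Pi .
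\end{equation}
On symmetric matrix fields $\Pi$ is an orthogonal projection in $L^2$. The entries of $\nabla\cS$ and $\Pi$ are polynomials in the Riesz operators $R_{ij}=\partial_i\partial_j\Delta^{-1}$.

The state of the system is $\tau$. Solutions with $\tau\in L^\infty_{loc}([0,\infty);C^{1,\gamma})$, $\gamma>0$, are unique, by the $L^2$ estimate for the difference of two solutions. All solutions that we need are constructed below.

\section{RVF method}\label{s:rvf}

Let $\cB^n$ be the closed unit ball in $\R^n$. A field $Q\in C^1(\cB^n;\R^n)$ is \emph{inward} if $Q(X)\cdot X<0$ for $|X|=1$. From now on $\gamma=1/16$.

\begin{definition}\label{d:real}
A force $f$ $\epsilon$-realizes an inward field $Q$ if there are a number $\delta>0$, an inward field $\tilde Q$ with $|\tilde Q-Q|_{C^1(\cB^n)}<\epsilon$, and a bounded map $\mathcal Z:\cB^n\to C^{2,\gamma}$ with the following properties.

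{\bf (i)} $\mathcal Z$ is a $C^1$ embedding into $C^\gamma$.

{\bf (ii)} $\tau(t)=\mathcal Z(X(t))$ solves \eqref{OB1}, \eqref{OB2} whenever
\begin{equation}\label{red}
dX/dt=\delta\,\tilde Q(X),\qquad X(0)\in\cB^n,\quad t\ge0 .
\end{equation}

{\bf (iii)} There are $c_0,C_0>0$ such that, if $d=\|\tau_0-\mathcal Z(X_0)\|_{C^{2,\gamma}}<c_0(1-|X_0|)$, then the solution with $\tau(0)=\tau_0$ is global and
\[
\|\tau(t)-\mathcal Z(X(t))\|_{C^{1,\gamma}}\le C_0\,d\,e^{-t/16}
\]
for a solution of \eqref{red} with $|X(0)-X_0|\le C_0d$.
\end{definition}

Thus $\mathcal M=\mathcal Z(\cB^n)$ is a forward invariant manifold that attracts nearby solutions with an asymptotic phase. No symmetry is imposed on the perturbations.

\section{Main results}\label{s:main}

\begin{theorem}\label{t:main}
Let $\xi>0$ and $0<s<1/2$. For every $n$, every inward field $Q$ on $\cB^n$ and every $\epsilon>0$, there is a smooth time independent force that $\epsilon$-realizes $Q$. The force can be chosen so that on $\mathcal M$
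\begin{equation}\label{small}
\|\tau\|_{C^s}+\|\nabla u\|_{C^s}<\epsilon .
\end{equation}
\end{theorem}

For $\epsilon<\xi$ the conformation tensor $I+\tau/\xi$ is positive on $\mathcal M$, as the physical interpretation requires.

\begin{theorem}\label{t:hyp}
Let $\Lambda$ be a compact hyperbolic set of a $C^1$ vector field on a closed smooth manifold. For every $\xi>0$ there is a smooth steady force such that \eqref{OB1}, \eqref{OB2} has a compact invariant set on which the dynamics is orbitally topologically equivalent to that on $\Lambda$. If $\Lambda$ is an attractor, this set attracts, in $C^{1,\gamma}$, all solutions starting in a $C^{2,\gamma}$-neighborhood of it. One can also require \eqref{small}.
\end{theorem}

The exponent $1/2$ cannot be increased.

\begin{proposition}\label{p:sharp}
Let $1/2<s<1$. There is $\epsilon>0$ such that any two solutions with the same force, which satisfy \eqref{small} for all $t\ge0$, approach each other exponentially in $H^{-1/2}$.
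\end{proposition}

\section{Function spaces and linear estimates}\label{s:spaces}

\subsection{Norms}
For $0<\mu<1$ write $y=x/\mu$, $\nabla_y=\mu\nabla$, and set
\[
\|g\|_m=\sum_{|j|\le m}\|\partial_y^jg\|_{C^\gamma(\T^2)},\qquad |v|_m=\|v\|_0+\mu^{-1/4}\|\nabla_yv\|_m .
\]
The H\"older norm is taken in the variable $x$. The norms $\|\cdot\|_m$ are algebra norms, and the $R_{ij}$ are bounded in them, uniformly in $\mu$. Hence, for $m\le2$,
\begin{equation}\label{norms}
\begin{gathered}
\|v\|_{m+1}\le C|v|_m\le C\|v\|_{C^{3,\gamma}},\\
\|\nabla_y\cS G\|_m\le C\mu\|G\|_m,\qquad |\cS G|_m\le C\|G\|_m .
\end{gathered}
\end{equation}

A \emph{history} is a Borel measurable family $v(t)$, $t\in\R$, of velocity fields. Time integrals are taken pointwise in $x$. Given $R_0>0$, let
\[
\cK=\{v:\ \sup_t|v(t)|_2\le R_0\}\ \subset\ \cK_*=\{v:\ \sup_t\|v(t)\|_0\le R_0\}.
\]
The past of a history is measured by
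\[
[h]_m(t)=\sup_{r\ge0}e^{-r/8}|h(t-r)|_m,\qquad [h]_*(t)=\sup_{r\ge0}e^{-r/8}\|h(t-r)\|_0 .
\]
We use four notions for an operator $\cG$ on histories. Each inequality is required for all $t$ and all arguments in the indicated set.

\begin{itemize}
\item $\cG=O(\kappa)$ means that, on $\cK$,
\[
\|\cG[v]\|_2\le C\kappa,\qquad \|\cG[v+h]-\cG[v]\|_m\le C\kappa[h]_m,\quad m=0,1 .
\]
\item $\cG$ is \emph{$\kappa$-small} if the same holds with $C=1$ and with the norms $|\cdot|_2$, $|\cdot|_m$ on the left.
\item $\cG$ is \emph{regular} if $|\cG[v+h]-2\cG[v]+\cG[v-h]|_0\le C_\mu[h]_1^2$ on $\cK$.
\item $\tn{\cG}$ is the least $\kappa$ such that $\|\cG[v]\|_0\le\kappa$ and $\|\cG[v+h]-\cG[v]\|_0\le\kappa[h]_*$ on $\cK_*$. This norm does not involve $\mu$.
\end{itemize}
Orders $O(\cdot)$ multiply under products. They are preserved by $R_{ij}$ and by the filters $J_c$, $c\ge1$, where
\[
J_ch(t)=\int_0^\infty e^{-cr}h(t-r)\,dr,\qquad\text{and we put}\quad D_rh(t)=\int_{t-r}^th(t')\,dt' .
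\]

\subsection{Two lemmas}

\begin{lemma}\label{l:transport}
Let $w$ be a history with $\|w\|_3\le C$ and $\|\nabla_yw\|_2\le C\mu^{1/4}$. For small $\mu$, the solutions of $Z_t+w\cdot\nabla_yZ+Z+\xi\Pi Z=0$ satisfy
\[
\|Z(t)\|_m\le Ce^{-3(t-t')/4}\|Z(t')\|_m,\qquad t\ge t',\quad m=0,1,2 .
\]
\end{lemma}

\begin{proof}
Put $u=\mu w$, so that $w\cdot\nabla_y=u\cdot\nabla$ and $\nabla u=\nabla_yw$. Computing the divergence and the curl of $u\cdot\nabla(\nabla\Delta^{-1}g)$, we find
\[
[R_{ij},u\cdot\nabla]g=\partial_iu_kR_{kj}g-R_{ij}(\partial_lu_kR_{kl}g)+R_{il}(\partial_ju_kR_{kl}g-\partial_lu_kR_{kj}g).
\]
Therefore $\|[\Pi,u\cdot\nabla]Z\|_m\le C\mu^{1/4}\|Z\|_m$.

Pure transport over a time $t$ has norm at most $C\exp(C\mu^{1/4}t)$. For $m=0$ this follows from the Lipschitz bound on the flow map, and for $m=1,2$ by differentiating the equation. The components $\Pi Z$ and $Z-\Pi Z$ solve transport equations with damping rates $b$ and $1$ and with sources $\mp[\Pi,u\cdot\nabla]Z$. Gronwall's inequality completes the proof.
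\end{proof}

By Duhamel's formula, the estimate holds with the rate $1/2$ if we add to the equation a term that vanishes at $Z=0$ and has a small Lipschitz constant in $\|\cdot\|_m$.

\begin{lemma}\label{l:osc}
Let $g_j$ be bounded in $L^\infty$ and converge weakly to zero. Then $\|\cS(g_jG)\|_0\to0$ uniformly over $\|G\|_0\le1$.
\end{lemma}

\begin{proof}
The operator $\cS:L^4\to W^{1,4}\subset C^\gamma$ is compact, which proves the claim for a fixed $G$. The unit ball of $C^\gamma$ is precompact in $C^0$, so the convergence is uniform.
\end{proof}

\section{Averaging over fine layers}\label{s:layers}

\subsection{Choice of the force}
A \emph{layer system} consists of a smooth velocity field $v_0$ and finitely many triples $(a_l,k_l,\omega_l)$. Here $k_l\in\R^2\setminus\{0\}$, $\omega_l\in\R$, and the smooth real functions $a_l$ are supported in pairwise disjoint closed discs. For $k\ne0$ put $\bm_k=k/|k|$ and $\be_k=k^\perp/|k|$, where $k^\perp=(-k_2,k_1)$.

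On the $l$-th disc let $\varphi_l=k_l\cdot x/\mu$. Choose a smooth velocity field $V$ with $k_l\cdot V=\omega_l$ on the $l$-th disc, by taking a stream function that is affine on each disc. We set
\begin{equation}\label{force}
\begin{gathered}
W=-\nabla_y^\perp\sum_l a_l|k_l|^{-2}\cos\varphi_l,\\
u_f=\mu b(V+v_0)+\mu^{3/2}W,\qquad f=-\Delta u_f .
\end{gathered}
\end{equation}
Substitute $\tau=\mu^{1/2}\sigma$ and $u=\mu w$, with $w=V+\mu^{1/2}W+v$. Let
\[
A_f=\mu^{-1/2}\nabla u_f,\quad A(\sigma)=A_f+\nabla\cS\sigma,\quad q(\sigma)=A(\sigma)\sigma+\sigma A(\sigma)^T .
\]
Then \eqref{OB1}, \eqref{OB2} become
\begin{gather}
\cD_v\sigma:=\sigma_t+w\cdot\nabla_y\sigma+\sigma+\xi\Pi\sigma=\xi(A_f+A_f^T)+\mu^{1/2}q(\sigma),\label{plant}\\
v=bv_0+\xi V+\mu^{-1/2}\cS\sigma .\label{loop}
\end{gather}

\subsection{The averaged problem}
We first solve \eqref{plant} for a given history $v\in\cK$, obtaining $\sigma[v]$. We denote the right hand side of \eqref{loop}, evaluated at $\sigma[v]$, by $\cF[v]$. Its limit as $\mu\to0$ will be
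\begin{equation}\label{F1}
\cF_1[v]=v_0+\cJ\cS\sum_l\xi a_l^2\,\Psi_{k_l,\omega_l}[v]\;\be_{k_l}\otimes\be_{k_l},
\end{equation}
where
\[
\Psi_{k,\omega}[v]=\int_0^\infty e^{-br}\cos(\omega r+k\cdot D_rv)\,dr,\qquad \cJ=J_b(1-2\xi J_{2b}).
\]
If $z$ is the Laplace variable, the filter $\cJ$ has the symbol $(z+2)/((z+b)(z+2b))$.

\begin{proposition}\label{p:avg}
Fix a layer system and $R_0$. For small $\mu$, equation \eqref{plant} has a solution $\sigma[v]=O(\mu^{-\gamma})$ on $\R$. It depends only on the past of $v$ and commutes with time shifts. Moreover:

{\bf (a)} $\sigma$, $A(\sigma)$ and their first $y$-derivatives are bounded by $C$ in the supremum norm;

{\bf (b)} $\|\sigma[v+h]-2\sigma[v]+\sigma[v-h]\|_0\le C_\mu[h]_1^2$, so that $\cF$ is regular;

{\bf (c)} $\cF-\cF_1$ is $\kappa(\mu)$-small, where $\kappa(\mu)\to0$ as $\mu\to0$.
\end{proposition}

\begin{proof}
\emph{An approximate solution.} The supports are disjoint, so we work on one disc and omit $l$. Let
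\[
\vartheta=\int_0^\infty e^{-br}e^{-i(\omega r+k\cdot D_rv)}dr,\qquad\text{so that}\quad \vartheta_t+\big(b+i(\omega+k\cdot v)\big)\vartheta=1 .
\]
The H\"older norms of the exponential grow at most polynomially in $r$. Hence $\vartheta=O(1)$ and $\nabla_y\vartheta=O(\mu^{1/4})$. Put $\theta=\xi a\vartheta$ and
\[
\tilde\sigma=\re(\theta e^{i\varphi})(\be\otimes\bm+\bm\otimes\be),\qquad \tilde A=\re\big((a-\theta)e^{i\varphi}\big)\,\be\otimes\bm .
\]
The factor $e^{i\varphi}$ costs $\mu^{-\gamma}$ in our norms, so both are $O(\mu^{-\gamma})$.

For the field $\zeta=|k|^{-1}\im(\theta e^{i\varphi})\be$ we have
\[
\nabla_y\zeta=\re(\theta e^{i\varphi})\,\be\otimes\bm+O(\mu^{3/16}),\qquad \dv_y\zeta=O(\mu^{3/16}).
\]
By \eqref{ident},
\[
\nabla\cS(\nabla_y\zeta+\nabla_y\zeta^T)=-\nabla_y\zeta+\nabla\nabla\Delta^{-1}\dv_y\zeta .
\]
We apply this to the sum of the fields $\zeta$ over all discs. Since $A_f=a\cos\varphi\;\be\otimes\bm+O(\mu^{1/2})$, we obtain on the whole torus
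\begin{equation}\label{Atilde}
A(\tilde\sigma)=\tilde A+O(\mu^{3/16}),\qquad \Pi\tilde\sigma=\tilde\sigma+O(\mu^{3/16}).
\end{equation}
Also $w=O(1)$, and $k\cdot w=\omega+k\cdot v+O(\mu^{7/16})$ on the disc. The equation for $\vartheta$ now gives
\[
\mathcal E[v]:=\xi(A_f+A_f^T)-\cD_v\tilde\sigma=O(\mu^{3/16}).
\]

\emph{The exact solution.} We have $\nabla_yw=O(\mu^{1/4})$, so Lemma \ref{l:transport} applies. The remainder $Z=\sigma-\tilde\sigma$ must solve
\[
\cD_vZ=\mathcal E[v]+\mu^{1/2}q(\tilde\sigma+Z).
\]
For $\|Z\|_2\le1$ the last term is bounded by $C\mu^{3/8}$. Its Lipschitz constant in $\tilde\sigma+Z$ is at most $C\mu^{7/16}$ in each norm $\|\cdot\|_m$, $m\le2$. The contraction principle gives a unique solution on $\R$ in this ball, and $\|Z\|_2\le C\mu^{3/16}$. Uniqueness gives causality and shift invariance.

Subtracting the equations for $v+h$ and $v$ produces one new source, $-h\cdot\nabla_yZ$. Its norm $\|\cdot\|_m$ is at most $C\mu^{3/16}|h|_m$ for $m=0,1$. Consequently $Z=O(\mu^{3/16})$. Together with \eqref{Atilde} this proves (a).

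Let $\sigma_\pm=\sigma[v\pm h]$, let $S=\sigma_++\sigma_--2\sigma$, and let $q_2$ be the quadratic part of $q$. Then
\[
\cD_vS-\mu^{1/2}q'(\sigma)S=-h\cdot\nabla_y(\sigma_+-\sigma_-)+\mu^{1/2}\sum_\pm q_2(\sigma_\pm-\sigma).
\]
The right hand side is bounded in $\|\cdot\|_0$ by $C_\mu[h]_1^2$. Since $[h]_1^2(t-r)\le e^{r/4}[h]_1^2(t)$ and the propagator decays like $e^{-r/2}$, we get (b).

\emph{The limit.} Apply $\mu^{-1/2}\cS$ to \eqref{plant}. Using \eqref{ident}, \eqref{force} and $\dv w=0$, we obtain the exact identity
\begin{equation}\label{exact}
\cF[v]=v_0+J_b\cS q(\sigma)-\mu^{1/2}\big(\xi b^{-1}W+J_b\cS\partial_j(w_j\sigma)\big).
\end{equation}
The last term is $O(\mu^{7/16})$. By \eqref{Atilde},
\[
q(\sigma)=\Big(\re\big((a-\theta)\bar\theta\big)+\re\big((a-\theta)\theta e^{2i\varphi}\big)\Big)\be\otimes\be+O(\mu^{1/8}).
\]
We apply Lemma \ref{l:osc} to $a^2e^{2i\varphi}$. It shows that the oscillating term contributes to \eqref{exact} an operator whose norm $\tn{\cdot}$ tends to zero. For the other term we use $(\partial_t+2b)|\vartheta|^2=2\re\vartheta$ and $\re\vartheta=\Psi_{k,\omega}[v]$:
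\[
\re\big((a-\theta)\bar\theta\big)=\xi a^2(\re\vartheta-\xi|\vartheta|^2)=\xi a^2(1-2\xi J_{2b})\Psi_{k,\omega}[v].
\]
This proves (c) for the first summand in the norms $|\cdot|_m$. For the second summand, \eqref{loop} and \eqref{norms} give
\[
\mu^{-1/4}\nabla_y\cF=O(\mu^{3/16}),\qquad \mu^{-1/4}\nabla_y\cF_1=O(\mu^{3/4}).\qedhere
\]
\end{proof}

\section{Control of the mean stress}\label{s:control}

We now show that the operators \eqref{F1} approximate a large linear class. Consider
\begin{equation}\label{TPhi}
Tv=\cS(\Gamma(x)v),\qquad \Phi(x,v)=\sum_l\rho_l(x)\cos(k_l\cdot v+\phi_l)\,\be_{k_l}\otimes\be_{k_l}.
\end{equation}
Here $\Gamma(x)$ is any smooth family of linear maps from $\R^2$ to symmetric matrices. The sum is finite, $k_l\ne0$, and the $\rho_l$ are smooth functions of arbitrary sign.

\begin{proposition}\label{p:control}
Let $\cF_0[v]=J_1Tv+\cJ\cS\Phi(x,D_1v)$. For all $R_0,\kappa>0$ there is a layer system such that $\tn{\cF_1-\cF_0}<\kappa$.
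\end{proposition}

\begin{proof}
For a scalar operator $\psi$ write $\{\rho,k,\psi\}=\cJ\cS(\rho\,\psi[v]\,\be_k\otimes\be_k)$. Let $\mathfrak C$ be the closure, in $\tn{\cdot}$, of the set of finite sums
\begin{equation}\label{cone}
v_0+\sum_l\{\rho_l,k_l,\Psi_{k_l,\omega_l}\}
\end{equation}
with smooth $v_0$ and smooth $\rho_l>0$. This is a closed convex cone.

\emph{Step 1. Each sum \eqref{cone} is a limit of operators \eqref{F1}.} Take smooth functions $\chi_l$ supported in disjoint discs, with $\langle\chi_l^2\rangle=1$. For a large integer $j$, the function $(\rho_l/\xi)^{1/2}\chi_l(jx)$ consists of $j^2$ bumps. We regard each bump as a layer with the parameters $k_l,\omega_l$. Lemma \ref{l:osc}, applied to $\chi_l^2(jx)-1$, proves the claim.

It remains to show that $\cF_0\in\mathfrak C$. Since $\cS:L^\infty\to C^\gamma$ is bounded, it suffices from now on to estimate $\psi$ and its differences in the supremum norm.

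\emph{Step 2. Removing the sign condition.} The map $\omega\mapsto\Psi_{k,\omega}$ is bounded and continuous. Hence, for a continuous integrable $g\ge0$ and for $\rho>0$, the cone contains $\{\rho,k,\psi_g\}$, where
\[
\psi_g=\int g(\omega)\Psi_{k,\omega}\,d\omega=\re\int_0^\infty e^{-br}\hat g(r)e^{ik\cdot D_rv}dr,\qquad \hat g(r)=\int g(\omega)e^{i\omega r}d\omega .
\]
Let $\eta\in C_c^\infty((0,\infty);\mathbb C)$. There is a real Schwartz function $g$ with $\hat g(r)=e^{br}\eta(r)$ for $r>0$. For a suitable $K$, the function $g+K(1+\omega^2/\Omega^2)^{-1}$ is nonnegative for all $\Omega\ge1$. The added term contributes
\[
\pi K\int_0^\infty\Omega e^{-(b+\Omega)r}\cos(k\cdot D_rv)\,dr .
\]
As $\Omega\to\infty$ this tends to the constant operator $\pi K$, whose effect is cancelled by a choice of $v_0$. Thus
\[
\Big\{\rho,k,\ \re\int\eta(r)e^{ik\cdot D_rv}dr\Big\}\in\mathfrak C .
\]
The same holds for $-\eta$. So these operators belong to the closed linear space $\mathfrak L=\mathfrak C\cap(-\mathfrak C)$, and by taking differences we may allow any smooth $\rho$.

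The operator $e^{ik\cdot D_rv}$ is locally Lipschitz in $r$. Letting $\eta$ tend to $e^{i\phi}$ times a Dirac mass, we find
\begin{equation}\label{cos}
\{\rho,k,\cos(k\cdot D_rv+\phi)\}\in\mathfrak L\qquad\text{for all } r>0 .
\end{equation}
In particular, $\cJ\cS\Phi(x,D_1v)\in\mathfrak L$.

\emph{Step 3. Linear terms.} Put $k=\varkappa\bm$ in $\varkappa^{-1}\sin(k\cdot D_rv)$ and let $\varkappa\to0$. By \eqref{cos} we obtain $\{\rho,\bm,\bm\cdot D_rv\}\in\mathfrak L$ for every unit vector $\bm=(\cos\alpha,\sin\alpha)$.

The four products of $\cos2\alpha,\sin2\alpha$ with $\cos\alpha,\sin\alpha$ are linearly independent. Therefore the traceless parts of the maps $v\mapsto(\bm\cdot v)\,\be_\bm\otimes\be_\bm$ span all linear maps from $\R^2$ to traceless symmetric matrices. Since $\cS(gI)=0$, we get $\cJ TD_r\in\mathfrak L$.

The filter $\partial_t\cJ$ is bounded, so $r^{-1}\cJ TD_r\to\cJ T$ as $r\to0$. Also $J_c=\int_0^\infty ce^{-cr}D_r\,dr$. Hence $\cJ T$, $\cJ TJ_1$ and $\cJ TJ_2$ lie in $\mathfrak L$. The partial fraction expansion
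\[
\frac{(z+b)(z+2b)}{(z+1)(z+2)}=1+\frac{c_1}{z+1}+\frac{c_2}{z+2}
\]
shows that $J_1=\cJ(1+c_1J_1+c_2J_2)$. Thus $J_1T\in\mathfrak L$.
\end{proof}

\section{Spectrum of the linear operator $L$}\label{s:spectrum}

The equation $v=J_1Tv$ is the linear evolution equation $v_t=Lv$ with $L=T-1$. We choose $T$ and $\Phi$ as follows.

\begin{proposition}\label{p:spec}
Let $Q\in C^1(\cB^n;\R^n)$ and $\epsilon>0$. There are $T,\Phi$ of the form \eqref{TPhi}, a linear map $E$ from $\R^n$ to smooth velocity fields, and a bounded linear map $\ell:L^2\to\R^n$ such that

{\bf (a)} $\ell E=I$, $TE=E$ and $\ell T=\ell$;

{\bf (b)} with $P_s=I-E\ell$, one has $|e^{tL}P_sv|_m\le Ce^{-t/2}|v|_m$ for $t\ge0$, $m\le2$;

{\bf (c)} the field $Q_1(X)=\ell\,\cS\Phi(x,EX)$ satisfies $|Q_1-Q|_{C^1(\cB^n)}<\epsilon$.
\end{proposition}

The plan is to use a large skew operator to decouple the horizontal and vertical shear flows from all other modes. The two families of shear flows are then coupled to each other by an operator of finite rank.

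\subsection{Choice of profiles}
Approximate $Q$ within $\epsilon/2$ in $C^1$ by a trigonometric sum
\[
Q_0(X)=\sum_{l=1}^{l_0}c_l\cos(\nu_l\cdot X+\phi_l),\qquad c_l,\nu_l\in\R^n .
\]
Take disjoint closed intervals $I_0,\dots,I_{l_0},I'$ in $\T$. Choose smooth $\alpha,\beta:\T\to\R^n$ with zero means such that
\[
\alpha=\beta=0\ \text{on } I_0,\qquad \alpha=\nu_l,\ \beta=c_l\ \text{on } I_l,\qquad \langle\beta_i'\alpha_j\rangle=\delta_{ij}.
\]
To do so, first choose $\alpha$ so that $1,\alpha_1',\dots,\alpha_n'$ are linearly independent on $I'$. The integral conditions on $\beta$ can then be met by a correction supported in $I'$.

Let $P_0$ be the orthogonal projection onto the shear flows $(v_1(x_2),v_2(x_1))$. For symmetric $G$, the field $P_0\cS G=(v_1,v_2)$ is given by
\begin{equation}\label{shear}
v_1'=\langle G_{12}\rangle-\langle G_{12}\rangle_{x_1},\qquad v_2'=\langle G_{12}\rangle-\langle G_{12}\rangle_{x_2},
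\end{equation}
where a subscript indicates averaging in one variable. Put
\[
E_\pm X=\big(\alpha(x_2)\cdot X,\ \pm\alpha(x_1)\cdot X\big),\qquad \ell_+v=\tfrac12\big\langle\beta'(x_2)v_1+\beta'(x_1)v_2\big\rangle .
\]
Then $\ell_+E_+=I$, and \eqref{shear} gives
\[
\ell_+\cS G=\tfrac12\big\langle(\beta(x_1)+\beta(x_2))G_{12}\big\rangle .
\]
We define $\Phi$ by \eqref{TPhi} with all $k_l=(1,1)$, and with $\rho_l$ supported in $I_l\times I_0$, $\langle\rho_l\rangle=-4$. On this support $E_+X=(0,\nu_l\cdot X)$, and $(\be_{k_l}\otimes\be_{k_l})_{12}=-1/2$. Hence
\begin{equation}\label{Q0}
\ell_+\cS\Phi(x,E_+X)=Q_0(X).
\end{equation}

\subsection{Choice of $T$}
We take $T=MT_0+T_1$ with a large number $M$. The first operator is
\[
T_0v=\cS\big((v_1+\sqrt2\,v_2)\,\mathrm{diag}(1,0)\big).
\]
In the basis $\be_ke^{ik\cdot x}$, $k\in\mathbb Z^2\setminus\{0\}$, it is diagonal with eigenvalues $i\lambda(k)$, where
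\[
\lambda(k)=k_1k_2(k_2-\sqrt2\,k_1)|k|^{-4}.
\]
The function $\lambda$ vanishes exactly on the axes, and it is injective off the axes. Indeed, since $\sqrt2$ is irrational, $\lambda(k)$ determines both $k_1k_2^2|k|^{-4}$ and $k_1^2k_2|k|^{-4}$. These determine $k_2/k_1$, and then $k$, because $\lambda(ck)=\lambda(k)/c$.

The second operator depends on a real $n\times n$ matrix $B$ with $\|B-I\|\le1/8$. It is $T_1v=\cS G$, where $G_{11}=G_{22}=0$ and
\[
G_{12}=G_{21}=-\big(\alpha'(x_2)\cdot B\beta'(x_1)\big)v_2-\big(\alpha'(x_1)\cdot B\beta'(x_2)\big)v_1 .
\]
The coefficients have zero mean, so the diagonal Fourier entries of $T_1$ vanish. By \eqref{shear}, on shear flows
\[
P_0T_1(v_1,v_2)=\big(\alpha(x_2)\cdot B\langle\beta'v_2\rangle,\ \alpha(x_1)\cdot B\langle\beta'v_1\rangle\big).
\]
Thus $T^0=MT_0+P_0T_1P_0$ is block diagonal, with a splitting that does not depend on $M$ or $B$. It acts as $\pm B$ on the range of $E_\pm$, as zero on a complement in the shear flows, and as a skew operator on the other modes. Its resolvent in $L^2$ is therefore bounded, uniformly in $M$ and $B$, on the set
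\[
\mathbb D=\{z:\ \re z\ge1/2,\ |z-1|\ge1/4\}.
\]

\subsection{Proof of Proposition \ref{p:spec}}
The operator $F=T_1-P_0T_1P_0$ is compact, and its Fourier entries $F_{kk'}$ vanish whenever $\lambda(k)=\lambda(k')$. Let $F^j$ be its truncation to $|k|,|k'|\le j$. Dividing the nonzero entries by $i(\lambda(k)-\lambda(k'))$, we obtain a finite rank operator $U$ with $[T_0,U]=F^j$. Then
\[
(1+U/M)\,T\,(1+U/M)^{-1}=T^0+(F-F^j)+F',\qquad \|F'\|\le C(j)/M .
\]
Choose first $j$ and then $M$ large. We conclude that $(z-T)^{-1}$ exists on $\mathbb D$ for large $M$, and that $(z-T)^{-1}-(z-T^0)^{-1}\to0$ as $M\to\infty$, uniformly in $z\in\mathbb D$ and $B$.

Let $P$ be the Riesz projection of $T$ for the circle $|z-1|=1/4$. It follows that $P\to E_+\ell_+$ and $TP\to E_+B\ell_+$ in norm. Put
\[
E=PE_+,\qquad \ell=(\ell_+E)^{-1}\ell_+P .
\]
Then $\ell E=I$ and $E\ell=P$. The real matrix $\ell TE$ is continuous in $B$ and tends to $B$ uniformly. Brouwer's theorem, applied to $B\mapsto B+I-\ell TE$, gives for each large $M$ a matrix $B$ with $\ell TE=I$. This proves (a). The range of $E$ consists of smooth fields, because $T$ gains one derivative.

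As $M\to\infty$, we have $E\to E_+$ and $\ell\to\ell_+$ in the $L^2$ operator norms. The first two $v$-derivatives of $\Phi$ are bounded, and $E_+X$ is a bounded function. So (c) follows from \eqref{Q0} for large $M$. We fix such an $M$.

The spectrum of $T$ other than $1$ is a compact subset of $\{\re z<1/2\}$. Surround it by a contour in this half plane that avoids $0$. By \eqref{norms}, $T$ is bounded in $|\cdot|_m$ uniformly in $\mu$, and $T^5$ maps $L^2$ into $H^5\subset C^{3,\gamma}$. The identity
\[
(z-T)^{-1}=\sum_{j=0}^4z^{-j-1}T^j+z^{-5}T^5(z-T)^{-1}
\]
bounds the resolvent on the contour in $|\cdot|_m$, uniformly in $\mu$. The Cauchy formula for $e^{tL}P_s$ gives (b). \qed

\section{Finite dimensional invariant manifold}\label{s:manifold}

Fix $T,\Phi,E,\ell$ from Proposition \ref{p:spec}, with $Q_1$ inward. For $\delta>0$ we take as our target
\begin{equation}\label{F0}
\cF_0[v]=J_1Tv+\delta b^2\cJ\cS\Phi(x,D_1v)=J_1\big(Tv+\delta N[v]\big),
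\end{equation}
where
\[
N[v]=b^2(1+\partial_t)\cJ\,\cS\Phi(x,D_1v).
\]
The filter $b^2(1+\partial_t)\cJ$ is a linear combination of $1$, $J_b$ and $J_{2b}$, and it preserves constants. The operator $N$ is regular and $C$-small.

Let $\hat\chi:\R^n\to\R^n$ be smooth and compactly supported, with $\hat\chi(X)=X$ for $|X|\le2$. We now fix
\[
R_0=1+\sup_{X,\mu}|E\hat\chi(X)|_2 .
\]

\begin{lemma}\label{l:manifold}
There are $\delta_0,C_1>0$, depending only on $\xi,T,\Phi$, with the following property. Let $\delta<\delta_0$. Take a layer system and a value of $\mu$ small enough for Proposition \ref{p:avg} and its proof to apply. If $\cF-\cF_0$ is $\delta^2$-small, then the force \eqref{force} $C_1\delta$-realizes $Q_1$. Every point of $\mathcal M$ has the form $\mu^{1/2}\sigma[v](0)$ with $v\in\cK$.
\end{lemma}

The proof is given in the Appendix. It is essential that $\delta_0$ and $C_1$ depend neither on the layer system nor on $\mu$.

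\section{Proof of Theorems}\label{s:proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
We may assume that $\epsilon$ is so small that every field $\epsilon$-close to $Q$ is inward. The parameters are chosen in the following order.

\emph{Step 1.} By Proposition \ref{p:spec}, choose $T,\Phi$ with $|Q_1-Q|_{C^1}<\epsilon/2$. This fixes $R_0$, $\delta_0$ and $C_1$. Take $\delta<\delta_0$ with $C_1\delta<\epsilon/2$.

\emph{Step 2.} By Proposition \ref{p:control}, applied with $\delta b^2\Phi$ in place of $\Phi$, choose a layer system with $\tn{\cF_1-\cF_0}<\delta^2/2$.

\emph{Step 3.} By \eqref{norms}, $\mu^{-1/4}\nabla_y(\cF_1-\cF_0)=O(\mu^{3/4})$. Together with Proposition \ref{p:avg}(c), this shows that $\cF-\cF_0$ is $\delta^2$-small for small $\mu$. By Lemma \ref{l:manifold}, the force $\epsilon$-realizes $Q$.

On $\mathcal M$ we have $\tau=\mu^{1/2}\sigma$ and $\nabla u=\mu^{1/2}A(\sigma)$. Proposition \ref{p:avg}(a) and interpolation give
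\[
\|\tau\|_{C^s}+\|\nabla u\|_{C^s}\le C\mu^{1/2-s}.
\]
This is less than $\epsilon$ for small $\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:hyp}]
Embed the manifold in the interior of a ball $\cB^n$. Extend the vector field to a tubular neighborhood with a strong normal contraction, and then to an inward field $Q$. The set $\Lambda$ is hyperbolic for $Q$, and it remains an attractor if it was one.

By the structural stability of hyperbolic sets \cite[Ch.~18]{KH}, every field $\tilde Q$ sufficiently $C^1$-close to $Q$ has a nearby hyperbolic set $\tilde\Lambda$ with orbitally equivalent dynamics. It is an attractor if $\Lambda$ is. Apply Theorem \ref{t:main} and take the set $\mathcal Z(\tilde\Lambda)$.

The attraction follows from property (iii) of Definition \ref{d:real}. Here we use that $\mathcal Z$ is continuous into $C^{1,\gamma}$, by interpolation between $C^\gamma$ and $C^{2,\gamma}$.
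\end{proof}

\begin{proof}[Proof of Proposition \ref{p:sharp}]
Let $Z=\tau-\tau'$ and $z=u-u'=\cS Z$. Then
\[
Z_t+u\cdot\nabla Z+Z+\xi\Pi Z=-\partial_j(z_j\tau')+(\nabla z)\tau'+\tau'(\nabla z)^T+(\nabla u)Z+Z(\nabla u)^T .
\]
We have $\|z\|_{H^{1/2}}\le C\|Z\|_{H^{-1/2}}$, and functions in $C^s$ are multipliers of $H^{\pm1/2}$ for $s>1/2$. So the right hand side is bounded in $H^{-1/2}$ by $C\epsilon\|Z\|_{H^{-1/2}}$.

Transport by $u$, frozen in time, is isometric in $L^2$ and has norm at most $e^{C\epsilon|t|}$ in $H^1$. By interpolation and duality the same bound holds in $H^{-1/2}$. Differentiating at $t=0$, we get
\[
|(u\cdot\nabla Z,Z)_{H^{-1/2}}|\le C\epsilon\|Z\|^2_{H^{-1/2}} .
\]
Since $\Pi\ge0$, the norm $\|Z\|_{H^{-1/2}}$ decays at the rate $1-C\epsilon$ or faster.
\end{proof}

\section{Conclusion}

Elastic stresses alone can sustain every kind of hyperbolic chaos under a steady force. Neither inertia, nor stress diffusion, nor strong stretching of the polymers is necessary. A small Weissenberg number does not prevent chaos, while smallness of the stress and the velocity gradient in $C^s$, $s>1/2$, does.

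The construction is not special to the Oldroyd-B law. Let $D=(\nabla u+\nabla u^T)/2$, and add to \eqref{OB2} any linear combination of $D\tau+\tau D$, $\tau^2$ and $(\mathrm{tr}\,\tau)\tau$. This changes only $q$. The matrices $\tilde\sigma$ and $\tilde A+\tilde A^T$ are symmetric and traceless, so in two dimensions the leading part of each new term is a multiple of $I$ and is annihilated by $\cS$. Hence $\cF_1$ is unchanged. Theorems \ref{t:main} and \ref{t:hyp} therefore hold also for the Johnson--Segalman, Giesekus and linear Phan-Thien--Tanner models.

Our forces depend on the prescribed dynamics and oscillate on a fine scale. We make no claim about particular simple forces, such as the Kolmogorov force, or about the spectra measured in experiments.

\section{Appendix}

{\bf Proof of Lemma \ref{l:manifold}.} In this appendix the constants $C$ depend only on $\xi,T,\Phi$. The constants $C_\mu$ may depend on all parameters. Put $\cR=\cF-\cF_0$ and
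\[
G=T\cR+\delta N,\qquad G_s[v](t)=\int_{-\infty}^te^{(t-t')L}P_sG[v](t')\,dt' .
\]
By Propositions \ref{p:avg}(b) and \ref{p:spec}(b), the operators $\cR$, $G$ and $G_s$ are regular and $C\delta$-small.

\emph{1. A modified system.} Let $\chi$ be a smooth function on $\R^n$, equal to $1$ for $|X|\le3/2$ and to $0$ for $|X|\ge2$. For a pair $Y=(X(t),\hat v(t))$ put $v=E\hat\chi(X)+\hat v$ and
\begin{gather*}
\mathcal P(Y)=\chi(X)\,\ell G[v],\qquad c(Y)=(\chi(X)-1)E\ell G[v],\\
\mathcal Q(Y)=\cR[v]+G_s[v]+c(Y).
\end{gather*}
Consider the equations
\begin{equation}\label{LP}
X(t)=X_0+\int_0^t\mathcal P(Y)\,dt',\qquad \hat v=\mathcal Q(Y),\qquad t\in\R .
\end{equation}
If $|X_0|\le2$, a solution has $|X(t)|\le2$ for all $t$, so that $\hat\chi(X)=X$. The bounded function $\zeta=EX+G_s[v]$ then satisfies $v=\zeta+\cR[v]+c$. Since $LE=0$ and $Tc=c$,
\[
\zeta_t=L\zeta+G[v]+c=-\zeta+Tv+\delta N[v].
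\]
Hence $\zeta=\cF_0[v]$, and
\begin{equation}\label{true}
v=\cF[v]+c(Y).
\end{equation}
On every time interval where $|X|\le3/2$ we have $c=0$. On such an interval $\sigma[v]$ and $v$ solve \eqref{plant}, \eqref{loop}, whatever their earlier history was.

\emph{2. Existence and smoothness.} Write
\[
|Y|_m=|X|+|\hat v|_m,\qquad \|Y\|_{m,\eta}=\sup_te^{-\eta|t|}|Y(t)|_m .
\]
Let $\mathcal Y$ be the set of pairs with $X$ continuous, $\|Y\|_{1,1/16}<\infty$ and $\sup_t|\hat v|_2\le1$. It is complete for the distance $\|\cdot\|_{1,1/16}$, and $v\in\cK$ for $Y\in\mathcal Y$. We have
\begin{equation}\label{PQ}
\begin{gathered}
|\mathcal P|+|\mathcal Q|_2\le C\delta,\\
|\mathcal P(Y)-\mathcal P(Y')|+|\mathcal Q(Y)-\mathcal Q(Y')|_m\le C\delta[Y-Y']_m,\quad m=0,1 .
\end{gathered}
\end{equation}
Also $[Y]_m(t)\le e^{\eta|t|}\|Y\|_{m,\eta}$ for $0\le\eta\le1/8$. So, for small $\delta$, the right hand side of \eqref{LP} is a contraction of $\mathcal Y$. Denote its fixed point by $Y_{X_0}$ and the corresponding history by $v_{X_0}$. By \eqref{PQ}, the map $X_0\mapsto Y_{X_0}-(X_0,0)$ has size and Lipschitz constant at most $C\delta$ in $\|\cdot\|_{1,1/16}$.

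Let $Y_\pm=Y_{X_0\pm h}$ and $Y=Y_{X_0}$. Denote by $\Delta^2$ the second difference, so that $\Delta^2Y=Y_++Y_--2Y$. Apply regularity at the midpoint $(Y_++Y_-)/2$, and \eqref{PQ} between this midpoint and $Y$. This gives
\[
|\Delta^2\mathcal P|+|\Delta^2\mathcal Q|_0\le C\delta[\Delta^2Y]_0+C_\mu[Y_+-Y_-]_1^2 .
\]
The last term is at most $C_\mu|h|^2e^{|t|/8}$. Hence \eqref{LP} yields
\[
\|\Delta^2Y\|_{0,1/8}\le C_\mu|h|^2 .
\]
The same argument now bounds by $C_\mu|h|^2$ the second differences of
\[
\tilde Q(X_0)=\delta^{-1}\ell G[v_{X_0}](0)\quad\text{and}\quad \mathcal Z(X_0)=\mu^{1/2}\sigma[v_{X_0}](0),
\]
the latter in $C^\gamma$. A continuous map from $\R^n$ to a Banach space with such second differences is of class $C^{1,1}$, as one sees by mollification. Thus $\tilde Q$ and $\mathcal Z$ are $C^1$. Also $\mathcal Z$ is bounded in $C^{2,\gamma}$.

By \eqref{loop} and \eqref{true}, for $X_0\in\cB^n$ the vector $\ell v_{X_0}(0)$ is a continuous affine function of $\mathcal Z(X_0)$. It differs from $X_0$ by at most $C\delta$ in the Lipschitz norm. So $\mathcal Z$ is an embedding, which is property (i).

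\emph{3. The reduced field.} Since $\ell T=\ell$,
\[
\tilde Q(X_0)=\ell N[v_{X_0}](0)+\delta^{-1}\ell\cR[v_{X_0}](0).
\]
The second term is at most $C\delta$ in the Lipschitz norm. On the constant history $EX_0$ the first term equals $Q_1(X_0)$. For $X_0\in\cB^n$, the difference $v_{X_0}(t)-EX_0$ and its Lipschitz constant in $X_0$ are at most $C\delta e^{|t|/16}$. The function $\Phi$ has bounded derivatives, and the filters in $N$ decay at least like $e^{-r}$. Therefore
\[
|\tilde Q-Q_1|_{C^1(\cB^n)}<C_1\delta ,
\]
and $\tilde Q$ is inward for small $\delta$.

By uniqueness and shift invariance, $Y_{X_0}(t+\cdot)=Y_{X(t)}$. Thus $X$ solves $dX/dt=\delta\chi(X)\tilde Q(X)$. If $X_0\in\cB^n$, then $X(t)\in\cB^n$ for $t\ge0$, and property (ii) follows from \eqref{true}.

\emph{4. Attraction.} Let $\tau_0=\mathcal Z(X_0)+\mu^{1/2}Z_0$ be as in (iii), with $c_0$ small. For $v\in\cK$ define $Z[v]$ as zero for $t<0$, and for $t\ge0$ by
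\[
\cD_vZ=\mu^{1/2}\big(q(\sigma[v]+Z)-q(\sigma[v])\big),\qquad Z(0)=Z_0 .
\]
Lemma \ref{l:transport} and the contraction principle give a global solution with $\|Z\|_2\le C_\mu de^{-t/2}$. In the equation for $Z[v+h]-Z[v]$, each source contains a factor $Z$ or $\nabla_yZ$. Hence the operator $g=\mu^{-1/2}\cS Z$ is $C_\mu d$-small.

Replace $\cR$ by $\cR+g$ in \eqref{LP}. For small $d$ the contraction argument still applies and gives a solution $\tilde Y=(\tilde X,\cdot)$ with history $\tilde v$. The map preserves the closed set of pairs that coincide with $Y_{X_0}$ for $t<0$, so $\tilde Y$ belongs to this set. Consequently
\[
\tau=\mu^{1/2}(\sigma[\tilde v]+Z[\tilde v])
\]
has the initial value $\tau_0$. The computation leading to \eqref{true} shows that $\tau$ solves the original problem for $t\ge0$, as long as $|\tilde X|\le3/2$.

In terms of the original $\mathcal P$ and $\mathcal Q$, the two components of $\tilde Y$ satisfy $d\tilde X/dt=\mathcal P(\tilde Y)+e_1$ and $\hat v=\mathcal Q(\tilde Y)+e_2$. The errors vanish for $t<0$, and $|e_1|+|e_2|_2\le C_\mu de^{-t/4}$. We look for $Y'=(X',\hat v')\in\mathcal Y$ such that
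\[
X'(t)=\tilde X(t)+\int_t^\infty\big(e_1+\mathcal P(\tilde Y)-\mathcal P(Y')\big)dt',\qquad \hat v'=\mathcal Q(Y').
\]
By \eqref{PQ}, this is a contraction problem for $Y'-\tilde Y$ in the norm $\sup_{t\in\R}e^{t/16}|\cdot|_1$. Its solution satisfies
\[
|Y'(t)-\tilde Y(t)|_1\le C_\mu de^{-t/16},\qquad t\in\R .
\]
Since $dX'/dt=\mathcal P(Y')$, we have $Y'=Y_{X'(0)}$, and $|X'(0)-X_0|\le C_\mu d$.

For small $c_0$ it follows that $X'(t)\in\cB^n$ and $|\tilde X(t)|\le3/2$ for all $t\ge0$. So $\tau$ is a global solution. The Lipschitz estimate for $\sigma[\cdot]$ in $\|\cdot\|_1$ and the decay of $Z$ give
\[
\|\tau(t)-\mathcal Z(X'(t))\|_{C^{1,\gamma}}\le C_\mu de^{-t/16}.
\]
This is property (iii), and the lemma is proved. \qed

\end{document}
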